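\documentclass{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\GG{\mathcal{G}}
\def\II{\mathcal{I}}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\veps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Homology of real double Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a simply connected complex semisimple group, split over $\RR$, with Weyl group $W$. Each pair $u,v\in W$ defines a \emph{reduced double Bruhat cell} $L^{u,v}$, a smooth affine variety of dimension $m=\ell(u)+\ell(v)$ \cite{FZ,BZ}. This paper is about the topology of its real part. Zelevinsky \cite[Theorem~2.2]{Z}, settling a conjecture of \cite{SSVZ} that grew out of \cite{SSV}, proved that the connected components of $L^{u,v}(\RR)$ correspond to the orbits in $\FF_2^m$ of a group generated by transvections. We show that these transvections, together with one integer for each subword of a reduced word, determine the integral homology of $L^{u,v}(\RR)$ in every degree. They also determine the fundamental groups of its components and the homology of their covering spaces. There is no restriction on $G$, $u$ or $v$, and the result extends to all real open Richardson varieties and braid varieties.

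The orbits were described in \cite{SSVZ,GSV,Se}, but much less is known beyond degree zero. Marsh and Rietsch \cite{MR} found the Euler characteristics of the components of $L^{e,w_0}(\RR)$ in type $G_2$. The closest work to ours is that of Alves and Saldanha \cite{AS}. For $G=SL_n$ and $v=e$ they construct a CW model with combinatorially indexed cells, and describe the attaching maps of the cells that they call tame. This yields the homotopy type for $n\leq5$, and in many cases for $n=6$ \cite{AL}. Liu and Liu \cite{LL} compute the cohomology of real cluster varieties that have a suitable acyclic seed, a class that includes $L^{c,c^{-1}}$ for a Coxeter element $c$.

Our answer has the following form. The transvections define a graph on $\FF_2^m$, whose chains give degrees $0$ and $1$ of a complex. Each subword $T$ has a height $q(T)$, computed in $W$. In degree $k\geq2$ we kill all $(k-1)$-cycles that are supported on a subword of height at most $k$. The resulting complex computes the homology of $L^{u,v}(\RR)$, and in degree zero this is Zelevinsky's theorem. One consequence is that Langlands dual groups have real double Bruhat cells with the same homology over $\ZZ[1/2]$. This extends to all Betti numbers and all $(u,v)$ the equality of the numbers of components in types $B_r$ and $C_r$ found in \cite{GSV}. Our description is recursive rather than a closed formula, and we do not obtain the full homotopy type in general.

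For the proof we replace $L^{u,v}(\RR)$ by a compact subset of the cube $[0,1]^m$ and filter it by faces. The piece indexed by $T$ is built from smaller pieces by adding cells of dimension at least $q(T)$. On the other hand, it is homotopy equivalent to a complex of dimension at most $\max(0,q(T)-2)$. Once $q(T)\geq2$, its homology is therefore a truncation of the homology of its boundary, and no attaching map has to be computed. This use of truncation is modelled on intersection homology \cite{GM}. Subwords have been used in a different way to compute the cohomology of complex braid varieties; see \cite{CGGS}.

Section~\ref{sec:main} states the main result (Theorem~\ref{th:main}) and its extension (Theorem~\ref{th:general}). Section~\ref{sec:lemma} reduces them to Lemma~\ref{lem:main}, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} contains the comparison with \cite{Z}, the duality theorem and examples.

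\section{Main theorem}
\label{sec:main}

We keep the notation of \cite{Z}. Thus $B=HN$ and $B_-=HN_-$ are opposite split Borel subgroups, $\alpha_i$ and $\omega_i$ $(i\in\Pi)$ are the simple roots and fundamental weights, and $a_{ij}=\alpha_j(\alpha_i^\vee)$. With $\varphi_i:SL_2\to G$ the standard embeddings, put
$$x_i(t)=\varphi_i\mat1t01,\qquad \overline{s_i}=\varphi_i\mat0{-1}10 .$$
The product of the $\overline{s_i}$ along a reduced word for $w$ is denoted by $\overline w$. The variety $L^{u,v}=N\overline uN\cap B_-vB_-$ is a section for the free left action of $H$ on $G^{u,v}=BuB\cap B_-vB_-$. We regard elements of $W$ as operators on the span of the roots, so that $\rk(u-v)$ makes sense.

Let $\jj=(j_1,\dots,j_m)$ be any word in the alphabet $\Pi$, reduced or not. For $S\subseteq[1,m]$, let $\jj_S$ be the corresponding subword and $w_S\in W$ its product. For $k<l$ with $j_k=j_l$, define an involution of $\FF_2^m$ by
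\begin{equation}
\label{eq:tau}
\tau_{kl}(\xi)=\xi+\Big(\xi_k+\xi_l+\sum_{k<n<l}a_{j_n,j_k}\,\xi_n\Big)(e_k+e_l),
\end{equation}
where $e_1,\dots,e_m$ is the standard basis. Let $\GG=\GG(\jj)$ be the graph with vertex set $\FF_2^m$ and one edge for each two-element orbit of each $\tau_{kl}$. Such an edge has \emph{support} $\{k,l\}$, and vertices have empty support. The \emph{height} of $S$ is
$$q(S)=\tfrac12\big(|S|+\rk(w_S-1)\big).$$
It is an integer, since an orthogonal operator $y$ has determinant $(-1)^{\rk(y-1)}$.

\begin{definition}
\label{def:complex}
Let $\GG_S$ consist of the vertices and edges of $\GG$ with support in $S$. We define chain complexes $C(S)$, with groups of cycles $Z_k(S)$, for all $S$ at once. In degrees $0$ and $1$, $C(S)$ is the integral chain complex of $\GG_S$. For $k\geq2$,
\begin{equation}
\label{eq:complex}
C_k(S)=\bigoplus_{T\subseteq S,\ q(T)\leq k}Z_{k-1}(T),
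\end{equation}
and the differential is the sum of the inclusions $Z_{k-1}(T)\subseteq C_{k-1}(T)\subseteq C_{k-1}(S)$. We write $C(\GG)=C([1,m])$. Finally, $\GG^{(2)}$ is obtained from $\GG$ by attaching a disc along each cycle of each $\GG_T$ with $q(T)\leq2$.
\end{definition}

A covering $\widetilde\GG$ of $\GG$ inherits supports, so $C(\widetilde\GG)$ is defined in the same way. All these complexes consist of free abelian groups.

\begin{theorem}
\label{th:main}
Let $\jj$ be a reduced word for $v$ followed by a reduced word for $u^{-1}$. Put $X=L^{u,v}$ and $\GG=\GG(\jj)$, and let $\rho$ be the number of distinct letters in $\jj$.

\smallskip
\noindent{\rm(a)} The singular chain complex of $X(\RR)$ is chain homotopy equivalent to $C(\GG)$. In particular, $H_k(X(\RR);\ZZ)\cong H_k(C(\GG))$ for all $k$.

\smallskip
\noindent{\rm(b)} The spaces $X(\RR)$ and $\GG^{(2)}$ have equivalent fundamental groupoids. Part {\rm(a)} holds for every covering space of a component of $X(\RR)$, with $\GG$ replaced by the corresponding covering $\widetilde\GG$ of a component of $\GG$.

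\smallskip
\noindent{\rm(c)} The space $X(\RR)$ is homotopy equivalent to a finite CW complex of dimension at most $q([1,m])-\rho$.
\end{theorem}

Here $q([1,m])=\frac12(m+\rk(u-v))$. Applied to universal coverings, (b) also gives $\pi_2$ of every component. Since $q(T)\geq|T|/2$, only subwords with at most $2k+2$ letters enter the computation of $H_k$.

Our induction requires a larger class of varieties, and the theorem holds for all of them. For any word $\jj$ and any $w\in W$, put
$$g_\jj(z)=x_{j_1}(z_1)\overline{s_{j_1}}\cdots x_{j_m}(z_m)\overline{s_{j_m}},\qquad X_w(\jj)=\{z\in\CC^m: g_\jj(z)\in B_-wB\}.$$
If $\jj$ is a reduced word for $y$, this is the open Richardson variety $(ByB\cap B_-wB)/B$. If $w=w_0$, it is a braid variety. The torus $H$ acts on $X_w(\jj)$, scaling $z_k$ by the root $\beta_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$.

The graph $\GG_w(\jj)$ is defined as follows. Its vertices are the pairs $(R,\xi)$, where $\jj_R$ is a reduced word for $w$ and $\xi\in\FF_2^{[1,m]-R}$. Such a vertex has support $R$. Given $R$, put
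$$\gamma_n=w_{R\cap[1,n-1]}\,\alpha_{j_n},\qquad \sigma_{kl}(\xi)=\sum_{k<n<l,\ n\notin R}\gamma_k(\gamma_n^\vee)\,\xi_n .$$
A \emph{move} is a triple $(R,k,l)$ with $k<l$ and $l\notin R$, of one of two kinds.

\smallskip
(i) $k\notin R$ and $\gamma_l=\gamma_k>0$. The move sends $(R,\xi)$ to
$$\big(R,\ \xi+(\xi_k+\xi_l+\sigma_{kl}(\xi))(e_k+e_l)\big).$$

(ii) $k\in R$ and $\gamma_l=-\gamma_k$. The move sends $(R,\xi)$ to $(R',\xi')$, where $R'=(R-\{k\})\cup\{l\}$, $\xi'_k=\xi_l+\sigma_{kl}(\xi)$, and $\xi'_n=\xi_n$ for the other $n$.

\smallskip
\noindent Two distinct vertices related by a move are joined by one edge, with support $R\cup\{k,l\}$. (The roots $\gamma_n$ and the passage from $R$ to $R'$ are the root function and the flips of a subword complex \cite{CLS}.) The height is now the integer
$$q(S)=\tfrac12\big(|S|-\ell(w)+\rk(w_S-w)\big).$$
Supports of vertices have height $0$, and supports of edges have height $1$. For $w=e$ we recover the previous definitions.

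\begin{theorem}
\label{th:general}
Statements {\rm(a)--(c)} hold for every nonempty $X=X_w(\jj)$, with $\GG=\GG_w(\jj)$ and with $\rho$ the largest dimension of an $H$-orbit in $X$.
\end{theorem}

To deduce Theorem~\ref{th:main}, we use a known identification (cf.\ \cite{SW}). Write $\jj=(\jj^+,\jj^-)$, where $\jj^+$ and $\jj^-$ are the words for $v$ and $u^{-1}$. The maps $z\mapsto B_-g_{\jj^+}(z)$ and $z\mapsto g_{\jj^-}(z)B$ parametrize $B_-\backslash B_-vB_-$ and $Bu^{-1}B/B$. The map $x\mapsto(B_-x,x^{-1}B)$ identifies $H\backslash G$ with the variety of pairs $(B_-g,g'B)$ such that $gg'\in B_-B$. Hence $L^{u,v}\cong H\backslash G^{u,v}\cong X_e(\jj)$ over $\RR$. As $X_e(\jj)$ is open in $\CC^m$, the number $\rho$ is the dimension of the span of all $\beta_k$, which is the number of distinct letters.

\section{Main lemma}
\label{sec:lemma}

Fix $\jj$ and $w$, and let $X=X_w(\jj)$ and $\GG=\GG_w(\jj)$.

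\begin{lemma}
\label{lem:main}
There is a compact polyhedron $F$ with subpolyhedra $\GG$ and $F_S$, for $S\subseteq[1,m]$, such that $F_{[1,m]}=F$, $F_S\cap F_T=F_{S\cap T}$, $\GG\cap F_S=\GG_S$, and the following hold.

\smallskip
\noindent{\rm(1)} $F$ is homotopy equivalent to $X(\RR)$.

\smallskip
\noindent{\rm(2)} If $A$ is any union of the sets $F_S$, the pair $(A,A\cap\GG)$ is $1$-connected.

\smallskip
\noindent{\rm(3)} The pair $(F_S,\partial F_S)$ is $(q(S)-1)$-connected, where $\partial F_S=\bigcup_{T\subsetneq S}F_T$.

\smallskip
\noindent{\rm(4)} $F_S$ is homotopy equivalent to a CW complex of dimension at most $\max(0,q(S)-2)$.
\end{lemma}

We now derive parts (a) and (b) of Theorem~\ref{th:general} from this lemma. Part (c) will be proved on the way to property (4).

\begin{proof}[Proof of part {\rm(a)}]
Triangulate $F$ so that the $F_S$, the graph $\GG$ and its vertices are subcomplexes. Let $E(S)$ be the simplicial chain complex of $F_S$. We first construct chain maps $\phi:C(S)\to E(S)$ compatible with inclusions of subsets. In degrees $0$ and $1$ we use $\GG_S\subseteq F_S$. Let $k\geq2$ and $q(T)\leq k$. By (4), $H_{k-1}(F_T)=0$, so $\phi$ sends $Z_{k-1}(T)$ into the image of $E_k(T)$. Since $Z_{k-1}(T)$ is free, this map lifts to $E_k(T)$. One such lift for each $T$ defines $\phi$ on \eqref{eq:complex}.

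Let $K(S)$ be the mapping cone of $\phi:C(S)\to E(S)$. It suffices to show that $K(S)$ is acyclic. Write $\partial K(S)=\sum_{T\subsetneq S}K(T)$ and $\overline K(S)=K(S)/\partial K(S)$, and define $\overline C(S)$ and $\overline E(S)$ likewise. In each degree $K(S)$ is a direct sum of pieces indexed by the subsets of $S$. Hence $\partial K(S)$ has a filtration with quotients $\overline K(T)$, $T\subsetneq S$. By induction we may assume these to be acyclic, so that
$$H_k(K(S))=H_k(\overline K(S)).$$
We check that this group vanishes for every $k$.

For $k\leq1$ this follows from (2). For $k\geq\max(2,q(S))$, use the exact sequence
$$H_k(F_S)\to H_k(K(S))\to H_{k-1}(C(S)).$$
The left term is zero by (4). The right term is zero because $Z_{k-1}(S)$ is one of the summands of $C_k(S)$. For $2\leq k<q(S)$, use instead
$$H_k(F_S,\partial F_S)\to H_k(\overline K(S))\to H_{k-1}(\overline C(S)).$$
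The left term is zero by (3). The right term is zero because $\overline C_{k-1}(S)=0$: the set $S$ is too high to be the support of an edge or to index a summand in degree $k-1$.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
If $q(T)\leq2$, then the components of $F_T$ are contractible by (4). So the inclusion of $\GG$ extends to a map $\GG^{(2)}\to F$. We show that it induces an equivalence between the categories of covering spaces. By (2), restriction of coverings from $A$ to $A\cap\GG$ is fully faithful for every union $A$ of the $F_S$. It remains to extend to $F$ a covering of $\GG$ that is trivial over each component of each $\GG_T$ with $q(T)\leq2$.

We add the sets $F_S$ one at a time, in order of increasing $|S|$. Each meets the union of the earlier ones in $\partial F_S$. If $q(S)\leq2$, the covering extends from $\GG_S$ to $F_S$, since these spaces have the same components. By full faithfulness, it agrees over $\partial F_S$ with the covering already built. If $q(S)\geq3$, then $\GG_S\subseteq\partial F_S$, and every covering of $\partial F_S$ extends to $F_S$ by (3).

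Finally, properties (2)--(4) pass to the preimages of $\GG$ and the $F_S$ in any covering of a component of $F$. The proof of (a) applies to these preimages unchanged.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}
\label{sec:proof}

\subsection{The spaces $F_S$}
\label{sec:spaces}

Let $P_i=B\cup Bs_iB$. The fibers of $G/B\to G/P_i$ are called \emph{$i$-lines}. A \emph{gallery} of type $\jj$ is a sequence $p_0=B,p_1,\dots,p_m$ in $G/B$ such that $p_{k-1}$ and $p_k$ are distinct points of a $j_k$-line. The partial products of $g_\jj(z)$ identify $\CC^m$ with the variety of galleries. In particular $B$ acts on $\CC^m$, and $z\mapsto g_\jj(z)B$ is equivariant.

Put $\Omega_y=B_-yB/B$. We use two standard facts. First, every $i$-line meets exactly two Schubert cells, indexed by some $y<ys_i$, and has a single point in $ByB/B$. The same holds for the opposite cells, with the single point in $\Omega_{ys_i}$. Second, every $B$-equivariant smooth map from a manifold to $G/B$ is transverse to every $\Omega_y$, because the Lie algebras of $B$ and $B_-$ span that of $G$. This also holds for real points, with $B$ replaced by the identity component $B^0$ of $B(\RR)$. Thus $X_w(\jj)$ is smooth of pure dimension $m-\ell(w)$.

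As in the usual parametrization of real Schubert cells by cubes \cite{RS}, put
$$r_i(t)=\varphi_i\mat{\cos\pi t}{-\sin\pi t}{\sin\pi t}{\cos\pi t},\qquad \kappa(\theta)=r_{j_1}(\theta_1)\cdots r_{j_m}(\theta_m)B$$
for $\theta\in[0,1]^m$. Note that $r_i(\frac12)=\overline{s_i}$ and $r_i(1)=(-1)^{\alpha_i^\vee}\in H$. Partial products identify the open cube with the space of real galleries of type $\jj$. Define
$$F=F_w(\jj)=\kappa^{-1}(wB),\qquad F_S=\{\theta\in F:\theta_k\in\{0,1\}\text{ for }k\notin S\}.$$
These sets are compact, and semialgebraic in the coordinates $\cos\pi\theta_k$, so they can be triangulated simultaneously.

Consider a face of the cube on which the $\theta_k$ with $k\notin S$ are fixed at $0$ or $1$. An element $h\in H$ with $h^2=1$ satisfies $hr_i(t)=r_i(\pm t)h$, and $r_i(-t)=r_i(1-t)r_i(1)$. So we can move the constant factors to the right, at the cost of replacing some $\theta_k$ by $1-\theta_k$. This shows that
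\begin{equation}
\label{eq:faces}
F_S\text{ is a disjoint union of copies of }F_w(\jj_S).
\end{equation}

\subsection{Property (1)}

The group $B^0$ acts smoothly on $(\RR/2\ZZ)^m$: an element $b_0$ sends $\theta$ to $\theta'$, where $b_{k-1}r_{j_k}(\theta_k)=r_{j_k}(\theta'_k)b_k$ with $b_k\in B^0$ (Iwasawa decomposition). If $\theta_k$ is an integer, then $\theta'_k=\theta_k$. Hence $B^0$ preserves each open face of the cube, and $\kappa$ is equivariant. By transversality, $\widehat X=\kappa^{-1}(\Omega_w)$ is a manifold with corners whose interior is $X(\RR)$. So $X(\RR)$ is homotopy equivalent to $\widehat X$.

Choose a neighborhood $U$ of $F$ in $\widehat X$ that deformation retracts onto $F$. A regular dominant one-parameter subgroup of $H\cap B^0$ contracts $\Omega_w(\RR)$ to the point $wB$. Since the cube is compact, this subgroup moves any compact subset of $\widehat X$ into $U$, and it preserves $F$. Thus any map of a disc to $\widehat X$ with boundary in $F$ can be deformed into $F$ through such maps. By Whitehead's theorem, $F\subseteq\widehat X$ is a homotopy equivalence.

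\subsection{Properties (2) and (3)}

We decompose $F$ into cells by the method of \cite{De,Cu}. Consider an open face with free coordinates $\theta_k$, $k\in S$. Its points in $F$ correspond to the real galleries of type $\jj_S$ ending at $wB$. We index these by $[0,m]$, with $p_k=p_{k-1}$ for $k\notin S$. Define $y_k\in W$ by $p_k\in By_kB/B$, so that $y_0=e$ and $y_m=w$. Each step $k\in S$ is of one of three kinds, where $s=s_{j_k}$:
$$\text{up: }y_k=y_{k-1}s>y_{k-1};\quad \text{down: }y_k=y_{k-1}s<y_{k-1};\quad \text{flat: }y_k=y_{k-1}>y_{k-1}s.$$

Fix such a sequence $(y_k)$, with $d$ down steps and $f$ flat steps, and build the gallery backwards from $p_m$. Given $p_k$, the possible $p_{k-1}$ form a point, a real line, or a real line minus a point, respectively. The galleries with this sequence therefore form an iterated fiber bundle with $2^f$ components, each homeomorphic to $\RR^{d+f}$. We call these components \emph{cells}. Counting lengths gives $|S|-\ell(w)=2d+f$. Deleting the $f$ flat letters turns $w_S$ into $w$, so $\rk(w_S-w)\leq f$. Hence
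\begin{equation}
\label{eq:celldim}
d+f\geq q(S).
\end{equation}
If the cells are ordered by $|S|$ and then by $\sum\ell(y_k)$, every initial union is closed.

Suppose that $A\subset A'$ are compact semialgebraic sets and $A'-A\cong\RR^n$. Then $(A',A)$ is $(n-1)$-connected. Indeed, a disc of dimension less than $n$ can be moved off the origin of $\RR^n$. It can then be pushed radially out of a large ball, into a neighborhood that deformation retracts onto $A$. Together with \eqref{eq:celldim}, this proves (3). It also proves (2), in view of the next lemma.

\begin{lemma}
\label{lem:graph}
The union of the cells of dimension at most $1$ is closed, and it is the graph $\GG_w(\jj)$. The support of a vertex or edge is the set of free coordinates of the open face containing it.
\end{lemma}

\begin{proof}
If $d=f=0$, then $\jj_S$ is a reduced word for $w$ and $\theta_n=\frac12$ for $n\in S$. So the $0$-cells are the vertices $(R,\xi)$, with $\theta_n=\xi_n$ for $n\notin R$.

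If $d+f=1$, let $l$ be the one step that is not up. The exchange condition, applied to the reduced word for $y_{l-1}$ and the letter $j_l$, singles out a position $k<l$. For a down step we get a move $(S-\{k,l\},k,l)$ of kind (i). For a flat step we get a move $(S-\{l\},k,l)$ of kind (ii). Each move arises from exactly one pair $(S,(y_n))$. For kind (ii) this is clear. For kind (i), note that the subword on $(R\cap[1,l-1])\cup\{k\}$ has product $w_{R\cap[1,l-1]}s_{j_l}$, and so is reduced because $\gamma_l>0$.

Fix a move $(R,k,l)$. Put $\theta_n=\frac12$ for $n\in R-\{k\}$, and $\theta_n=\xi_n\in\{0,1\}$ for $n\notin R\cup\{k,l\}$. For both kinds, $y=w_{R\cap[k+1,l-1]}$ satisfies $y\alpha_{j_l}=\alpha_{j_k}$. Then $\overline y\,\overline{s_{j_l}}=\overline{s_{j_k}}\,\overline y$, which forces conjugation by $\overline y$ to carry $\varphi_{j_l}$ to $\varphi_{j_k}$. We have $\prod_{k<n<l}r_{j_n}(\theta_n)=h\overline y$, where $h\in H$ collects the factors $r_{j_n}(1)$ moved to the left. The root $\alpha_{j_k}$ takes the value $\veps=(-1)^{\sigma_{kl}(\xi)}$ on $h$. Therefore
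$$r_{j_k}(\theta_k)\,h\overline y\,r_{j_l}(\theta_l)=r_{j_k}(\theta_k+\veps\theta_l)\,h\overline y .$$

For kind (i), the condition $\theta_k+\veps\theta_l\in\ZZ$ cuts out a diagonal of the open unit square. For kind (ii), the condition $\theta_k+\veps\theta_l\in\frac12+\ZZ$ cuts out two segments joining midpoints of sides. These segments lie in $F$, have the prescribed sequence $(y_n)$, and are closed in the open face. There are $2^f$ of them, so they are the cells. Their ends are the pairs of vertices specified in (i) and (ii).
\end{proof}

\subsection{Property (4)}
\label{sec:dimension}

By \eqref{eq:faces} and property (1), we may assume $S=[1,m]$ and work with $X(\RR)$, where $X\neq\emptyset$. Write $q=q([1,m])$ and $y=w_{[1,m]}$. Let $V$ be the rational span of the weights of the nonzero $H$-eigenfunctions on $X$. It is the annihilator of the cocharacters that act trivially on $X$, so it is also spanned by those $\beta_k$ for which $z_k$ does not vanish identically on $X$. We shall see that $X$ is irreducible, so that $\rho=\dim V$.

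For $\rho\geq2$, property (4) follows from the next proposition, which is Theorem~\ref{th:general}(c). Its proof uses Deodhar's recursion \cite{De}, in a form close to deletion and contraction for cluster varieties \cite{LS,GLS,LL}. The torus action supplies the extra saving that we need.

\begin{proposition}
\label{pr:dimension}
The variety $X$ is irreducible, and $X(\RR)$ is homotopy equivalent to a finite CW complex of dimension at most $q-\rho$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $\jj=(\jj',i)$, $s=s_i$ and $y'=ys$. If $ws<w$, the last point of a gallery in $X$ is determined by the previous one. Then $X\cong X_{ws}(\jj')$ equivariantly, with the same $q$, and we are done.

Let $ws>w$. Put $X'=X_w(\jj')$, $D=X_{ws}(\jj')$ and $Y=X'\cup D$. We mark the invariants of $X'$ by a prime and those of $D$ by a subscript. The variety $Y$ is the preimage of the affine space $B_-wP_i/P_i$ under a morphism $\CC^{m-1}\to G/P_i$, so it is affine. It is smooth by transversality. Using the generalized minors of \cite{FZ}, define functions on $Y$ by
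$$a=\Delta_{w\omega_i,\omega_i}\circ g_{\jj'},\qquad b=\Delta_{w\omega_i,s\omega_i}\circ g_{\jj'} .$$
On $B_-wP_i$, the minor $\Delta_{w\omega_i,\omega_i}$ vanishes exactly along $B_-wsB$, and to first order. Its value at $g_\jj(z)$ is $az_m+b$. Hence $a$ generates the ideal of $D$ in $\CC[Y]$, the function $b$ has no zeros on $D$, and
\begin{equation}
\label{eq:step}
X=\{(p,z_m)\in Y\times\CC:\ a(p)z_m+b(p)\neq0\}.
\end{equation}
The locus $a=0$ in $X$ is the hypersurface $D\times\CC$. Its complement is $X'\times\CC_{\neq0}$, with second coordinate $z_m+b/a$ of weight $\beta_m$. So $X'$ is nonempty, $X$ and $Y$ are irreducible, and $V=V'+\QQ\beta_m$. The hypersurface has trivial normal bundle, and a tubular neighborhood gives a homotopy equivalence
\begin{equation}
\label{eq:handle}
X(\RR)\simeq\big(X'(\RR)\times\{\pm1\}\big)\cup\big(D(\RR)\times[-1,1]\big),
\end{equation}
where the second piece is attached along $D(\RR)\times\{\pm1\}$.

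We claim that $q'-\rho'\leq q-\rho$. For every weight $\lambda$,
$$(y-w)\lambda=(y'-w)\lambda-\lambda(\alpha_i^\vee)\beta_m .$$
Hence $q'\leq q$, which proves the claim if $\beta_m\in V'$. For each $j$, the function $\Delta_{w\omega_j,\omega_j}\circ g_{\jj'}$ is nonzero on $X'$ and has weight $(w-y')\omega_j$. So the image of $y'-w$ lies in $V'$. If $\beta_m\notin V'$, it follows that $\ker(y-w)\subseteq\ker(y'-w)$. Then $q'<q$, while $\rho'=\rho-1$, and the claim holds again.

If $D$ is empty, we are done. Otherwise $q_D=q-1$ and $V_D\subseteq V$. If $V_D=V$, then $q_D-\rho_D+1=q-\rho$, and the result follows from \eqref{eq:handle} by cellular approximation.

Suppose finally that $V_D\neq V$. Let $\mu$ be any cocharacter of $H$ that acts trivially on $D$ but not on $X$, and grade $\CC[Y][z_m]$ by $\mu$. A homogeneous function on $Y$ with nonzero restriction to $D$ has degree $0$. Thus $\deg b=0$ and $\deg z_m=-\deg a$. Moreover, every nonzero homogeneous element of $\CC[Y]$ has the form $a^nf$ with $f\notin(a)$, and so has degree $n\deg a$. It follows that $\deg a\neq0$. As this holds for every such $\mu$, we get $\rho_D=\rho-1$.

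It also follows that $\CC[Y]$ is the polynomial ring in $a$ over its degree zero part, which maps isomorphically onto $\CC[D]$. So $Y\cong D\times\CC$ over $\RR$, and $b$ is an invertible function on the first factor. By \eqref{eq:step}, with $t=z_m/b$,
$$X(\RR)\cong D(\RR)\times\{(a,t)\in\RR^2:at\neq-1\}.$$
The second factor has three contractible components, and $q_D-\rho_D=q-\rho$. This completes the induction.
\end{proof}

The next lemma covers the remaining case and finishes the proof of Lemma~\ref{lem:main}.

\begin{lemma}
\label{lem:rank one}
If $\rho\leq1$, then every component of $X(\RR)$ is contractible.
\end{lemma}

\begin{proof}
If $\rho=0$, then $X$ is a point. Otherwise $V$ is spanned by a positive root $\gamma$. Let $k_1<\dots<k_n$ be the indices with $\beta_k=\pm\gamma$. All the other coordinates vanish on $X$. These indices mark the crossings of the wall of $\gamma$, so $\beta_{k_t}=(-1)^{t-1}\gamma$, and $x=s_\gamma^ny$ satisfies $x^{-1}\gamma>0$.

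Set the other coordinates equal to zero, and move all the $\overline{s_{j_k}}$ in $g_\jj(z)$ to the right. This gives
$$g_\jj(z)B=\varphi_\gamma\big(g(\pm z_{k_1},\dots,\pm z_{k_n})\big)\,xB,$$
where $\varphi_\gamma:SL_2\to G$ corresponds to $\gamma$, and $g$ is the product map for the word of length $n$ in $SL_2$. Under $\varphi_\gamma$, upper triangular matrices fix $xB$ and lower triangular ones go into $B_-$. So the two opposite Schubert cells of $SL_2$ map into $\Omega_x$ and $\Omega_{s_\gamma x}$. Thus $X$ is isomorphic over $\RR$ to one of the two varieties attached to this word in $SL_2$. The corresponding space $F$ is cut out of $[0,1]^n$ by $\sum\theta_k\in\ZZ$ or by $\sum\theta_k\in\frac12+\ZZ$. It is a disjoint union of convex sets, and we conclude by property (1).
\end{proof}

\section{Some examples and applications}
\label{sec:examples}

\subsection{Components and fundamental groups}
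\label{sec:low}

Let us check that Theorem~\ref{th:main} in degree zero is \cite[Theorem~2.2]{Z}. Let $\ii=(i_1,\dots,i_m)$ be a shuffle of reduced words for $u$ and $v$, written in the alphabets $-\Pi$ and $\Pi$. Let $\veps_k$ be the sign of $i_k$. Let $k^-$ and $k^+$ be the previous and next occurrences of $\pm i_k$, equal to $0$ and $m+1$ if there are none. For $n^->0$, the transvection $\tau_n$ of \cite{Z} acts on $\zeta\in\FF_2^m$ by adding
\begin{equation}
\label{eq:Z}
\zeta_{n^-}+\zeta_{n^+}+\sum a_{|i_k|,|i_n|}\,\zeta_k
\end{equation}
to $\zeta_n$, where $\zeta_{m+1}=0$. The sum is over the $k$ with $|i_k|\neq|i_n|$ such that $\{k,n\}=\{b<c\}$ satisfies either $b^-<c^-<b$ and $\veps_{c^-}=\veps_b$, or $c^-<b^-$ and $\veps_{b^-}\neq\veps_b$.

Form $\jj$ from the positive letters of $\ii$ followed by the negative letters in reverse order, with each letter keeping its index from $\ii$. Substitute $\xi_k=\zeta_k+\zeta_{k^+}$. Changing $\zeta_n$ then changes $\xi_{n^-}$ and $\xi_n$ only. Put $\delta(k)=1$ if the letter $k$ stands between $n^-$ and $n$ in $\jj$, and $\delta(k)=0$ otherwise, including for $k=0$. Thus $\delta(k)=1$ exactly when $n^-<k<n$ and $\veps_k=\veps_{n^-}$, or $k>n$ and $\veps_n\neq\veps_{n^-}$. The linear form in \eqref{eq:tau} for the pair $\{n^-,n\}$ becomes
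$$\zeta_{n^-}+\zeta_{n^+}+\sum_{|i_k|\neq|i_n|}a_{|i_k|,|i_n|}\big(\delta(k)+\delta(k^-)\big)\zeta_k .$$
In each of the six placements of $k^-<k$ relative to $n^-<n$, the coefficient of $\zeta_k$ agrees with \eqref{eq:Z}. So $\tau_n$ is the transvection \eqref{eq:tau} for this pair. For three occurrences $b,c,d$ of one letter, in any order, we have $\tau_{bc}\tau_{cd}\tau_{bc}=\tau_{bd}$. Hence the $\tau_{kl}$ generate the group $\Gamma_\ii(\FF_2)$ of \cite{Z}, and the components of $\GG(\jj)$ are its orbits.

The relations for the fundamental groups can be listed explicitly.

\begin{proposition}
\label{pr:pi1}
The fundamental groupoid of $X_e(\jj)(\RR)$ is equivalent to that of $\GG(\jj)$ with the following cycles filled in:

{\rm(i)} the triangles supported on three occurrences of one letter;

{\rm(ii)} the squares supported on a subword $(i,i,j,j)$ or $(i,j,j,i)$ with $i\neq j$, or on a subword $(i,j,i,j)$ with $a_{ij}=0$.
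\end{proposition}

\begin{proof}
Let $q(T)\leq2$ and suppose that $\GG_T$ has a cycle. Then $\jj_T$ has at least two pairs of equal letters, and either $|T|=3$, or $|T|=4$ and $w_T=e$. So either all letters of $\jj_T$ are equal, or $\jj_T$ is one of the words in (ii). In the second case the two transvections commute, and the cycles are squares. In the first case, fix the coordinates outside $T$. After replacing some $\xi_k$ by $1+\xi_k$, the transvections become transpositions. So each component of $\GG_T$ is the graph of a hypersimplex, whose two-dimensional faces are the triangles in (i).
\end{proof}

\subsection{Langlands duality}

Let $G^\vee$ be the simply connected split group with the transposed Cartan matrix. It has the same Weyl group as $G$, and we mark its objects by $\vee$.

\begin{theorem}
\label{th:duality}
For all $\jj$, $w$ and $k$,
$$H_k\big(X_w(\jj)(\RR);\ZZ[\tfrac12]\big)\cong H_k\big(X^\vee_w(\jj)(\RR);\ZZ[\tfrac12]\big).$$
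In particular, the spaces $L^{u,v}(\RR)$ for $Spin_{2r+1}$ and $Sp_{2r}$ have the same Betti numbers.
\end{theorem}

\begin{proof}
The heights, the sets $R$ and the triples $(R,k,l)$ are the same for both groups. The action of a move for $G^\vee$ uses $\sigma^\vee_{kl}(\eta)=\sum\gamma_n(\gamma_k^\vee)\eta_n$. For each $R$, define a pairing on $\FF_2^{[1,m]-R}$ by
$$\langle\xi,\eta\rangle_R=\sum_n\xi_n\eta_n+\sum_{n<p}\gamma_p(\gamma_n^\vee)\,\xi_n\eta_p .$$
Its matrix is unitriangular, so it is nondegenerate. We claim that it is preserved when a move for $G$ is applied to $\xi$ and the same move for $G^\vee$ to $\eta$.

For kind (i), put $c=e_k+e_l$. The two maps are $\xi\mapsto\xi+\langle\xi,c\rangle_R\,c$ and $\eta\mapsto\eta+\langle c,\eta\rangle_R\,c$. Since $\langle c,c\rangle_R=0$, the claim follows.

For kind (ii), passing to $R'$ reflects the roots $\gamma_n$ with $k<n\leq l$ in $\gamma_k$, and fixes the others. The terms with both indices strictly between $k$ and $l$, or both outside $[k,l]$, do not change. The sums $\sum\xi_n\gamma_n^\vee$ and $\sum\eta_n\gamma_n$ over $[k,l]$ do not change modulo $2$. Hence neither does the total of the terms with exactly one index in $[k,l]$. The remaining terms add up to $(\xi_l+\sigma_{kl}(\xi))\eta_l$ before the move, and to $\xi'_k(\eta'_k+\sigma^\vee_{kl}(\eta))$ after it. Both expressions equal $\xi'_k\eta_l$.

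Now tensor all complexes with $\ZZ[\frac12]$. This is exact, so it commutes with the recursion \eqref{eq:complex}. The Fourier transform
$$(R,\xi)\mapsto\sum_\eta(-1)^{\langle\xi,\eta\rangle_R}(R,\eta)$$
is an isomorphism $C_0\to C_0^\vee$. By the claim, it intertwines the maps $\tau$ and $\tau^\vee$ attached to any move. The differential identifies the span of the edges of that move with the span of the elements $\tau(R,\xi)-(R,\xi)$. So the transform extends to compatible isomorphisms $C_1(S)\to C_1^\vee(S)$, and then by \eqref{eq:complex} to all degrees.
\end{proof}

\subsection{Groups of rank two}

Take $\jj=(1,2,1,2,1,2)$. This word gives $L^{w_0,w_0}$ in type $A_2$ and $L^{e,w_0}$ in type $G_2$. The two Cartan matrices agree modulo $2$, so the graphs coincide. They have $11$ components \cite[Section~5.2]{Z}. By \eqref{eq:handle}, the Euler characteristic of $X_w(\jj)(\RR)$ satisfies $\chi_w(\jj)=2\chi_w(\jj')-\chi_{ws}(\jj')$ if $ws>w$, while $\chi_w(\jj)=\chi_{ws}(\jj')$ otherwise. This gives $\chi=11$ for $A_2$ and $\chi=12$ for $G_2$.

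For $A_2$ we have $q-\rho=1$, so all $11$ components are contractible. By Proposition~\ref{pr:pi1}, the components for $G_2$ are then simply connected. Here $q-\rho=2$, so ten are contractible and one is homotopy equivalent to $S^2$. This refines the computation in \cite{MR}. It also shows that the bound in Theorem~\ref{th:main}(c) can be attained, and that the graph without the heights does not determine the homology.

Next take type $B_2$, with $a_{21}=-2$ and $a_{12}=-1$, and let $u=v=s_1s_2s_1$. Then $\jj=(1,2,1,1,2,1)$ and $q-\rho=1$. Let $x$ and $y$ count the nonzero coordinates of $\xi$ at the letters $1$ standing outside and between the two letters $2$, respectively. In Proposition~\ref{pr:pi1}, collapse each hypersimplex of the letter $1$ to a point. The squares identify the edges of $\tau_{25}$ that have the same $(x,y)$. What remains is a graph with $20$ vertices $(x+y,\xi_2,\xi_5)$ and $9$ edges. The edge $(x,y)$ joins the two vertices with first entry $x+y$ and $\xi_2+\xi_5\equiv y+1$. The only cycle is formed by $(0,2)$ and $(2,0)$. So $L^{u,v}(\RR)$ has eleven contractible components and one homotopy equivalent to a circle.

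The same reduction applies to $X_e(\jj)$ with $\jj=(1,1,1,2,1,1,1,2)$, and leaves $16$ edges $(x,y)\in[0,3]^2$. For the Cartan matrix above, four components have fundamental group $\ZZ$ and the others are simply connected. For the transposed matrix, the edge $(x,y)$ joins a vertex $(x+y,0,1)$ to a vertex $(x-y,1,0)$. Now two components have free fundamental groups of rank $2$, and the others are simply connected. Both first Betti numbers equal $4$, as Theorem~\ref{th:duality} requires, but the two spaces are not homotopy equivalent.

\end{document}
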